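\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hL}{\widehat L}
\newcommand{\bu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
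\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\title[Cohomology of line bundles on $G/B$]{Cohomology of line bundles on $G/B$ in positive characteristic:\\ a splitting theorem and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{History and motivation}
Let $G$ be a simply connected simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$. Let $T\subset B$ be a maximal torus and a Borel subgroup, $G_1$ the Frobenius kernel and $h$ the Coxeter number. For $\mu\in X(T)$ put $H^j(\mu)=H^j(G/B,\cL(\mu))$. These $G$-modules can be computed from the finite-dimensional module $\hZ(\mu)=\ind_B^{G_1B}(\mu)$, since $H^j(\mu)=H^j(G/G_1B,\hZ(\mu))$. A filtration of $\hZ(\mu)$ therefore gives a spectral sequence converging to $H^\bullet(\mu)$. The difficulty is to control its differentials.

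For $j=0$, Jantzen \cite{Jan80} used this method to construct $p$-filtrations for $\SL_3$ and for generic weights. Such filtrations exist for all dominant weights if $p$ is large enough (Parshall--Scott \cite{PS15}, Andersen \cite{And19}), but not in general \cite{BNPS20}. For arbitrary $j$, Donkin \cite{Don02,Don06} obtained character formulas involving vector bundles of higher rank. Characters have since been computed on the incidence correspondence; see \cite{KMRR26} and its references.

At the level of modules, Liu \cite[Th\'eor\`eme 5]{Liu} settled the case of $\SL_3$. There $\hZ(\mu)$ has a ``D-filtration'', depending only on $\mu$ modulo $p$, with quotients $L(\lambda)\otimes E^{(1)}$, where $E$ is a $B$-module of dimension $1$ or $2$. It induces on every $H^j(\mu)$ a filtration with quotients $L(\lambda)\otimes H^j(E)^{(1)}$. Liu proposes, as a conjecture, that this extends to any $G$ \cite[Remarque 1]{Liu}. We make the proposal precise as follows, with no restriction on the modules $E$.

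\begin{defi}\label{def:universal}
A filtration $0=N_0\subset\dots\subset N_\ell=\hZ(\mu)$ by $G_1B$-submodules is \emph{universal} if
\begin{enumerate}
\item its quotients are semisimple over $G_1$, that is,
\[N_i/N_{i-1}\cong\bigoplus_{\lambda\in X_1(T)}L(\lambda)\otimes E_{i,\lambda}^{(1)}\]
for some $B$-modules $E_{i,\lambda}$;
\item for all $\nu\in X(T)$ and all $j$, the modules $\widetilde N_i=H^j(G/G_1B,N_i\otimes p\nu)$ form a filtration of $H^j(\mu+p\nu)$, with
\[\widetilde N_i/\widetilde N_{i-1}\cong\bigoplus_{\lambda\in X_1(T)}L(\lambda)\otimes H^j(E_{i,\lambda}\otimes\nu)^{(1)}.\]
\end{enumerate}
\end{defi}

The conjecture is that every $\hZ(\mu)$ has a universal filtration.

A stronger property is that the corresponding filtration of the Frobenius direct image $F_*\cL(\mu)$ splits as a filtration of vector bundles. Splittings of this kind have been established for $F_*\cO_{G/P}$ on particular varieties by explicit computation. See \cite{HKR06} for $\SL_3/B$, and Kaneda \cite{Kan17} for a variety of type $G_2$ and a list of the other cases.

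\subsection{Main results}
We prove the conjecture, in the stronger form, for every $G$ in large characteristic. We also disprove it in every characteristic for suitable $G$. Consider the condition
\[
\text{(L)}\qquad p>h\text{ and Lusztig's conjecture on the simple $G_1T$-characters holds for $G$.}
\]
For each root system, (L) holds for all large $p$ \cite{AJS94}, with an explicit bound \cite{Fie12}.

\begin{thm}\label{thm:split}
Assume \textup{(L)}. For every $\mu\in X(T)$, the module $\hZ(\mu)$ has a filtration with $G_1$-semisimple quotients such that the corresponding filtration of $F_*\cL(\mu)$ splits as a filtration of vector bundles. In particular, this filtration is universal.

It is the $G_1$-socle series of $\hZ(\mu)$ if $\mu$ is $p$-regular, and for every $\mu$ if $p\gg0$.
\end{thm}

Thus Liu's description holds for all $G$, all degrees and all weights, with no genericity condition. The characters of the $E_{i,\lambda}$ are given by periodic Kazhdan--Lusztig polynomials \cite{AK89,AbK15}. Theorem \ref{thm:split} also splits the socle series of $F_*\cL$ for every line bundle $\cL$ on every $G/P$ when $p\gg0$ (Corollary \ref{cor:parabolic}).

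\begin{thm}\label{thm:counter}
Let $p$ be any prime, $G=\SL_{p+3}$ and $\mu=\omega_1+(p-2)\omega_2$. Then $\hZ(\mu)$ has no universal filtration. More generally, the conjecture fails whenever the Dynkin diagram of $G$ has a subdiagram of type $A_{p+2}$.
\end{thm}

The smallest example is $\SL_5$ in characteristic $2$. The theorem applies to $A_r$ for $p\le r-2$, to $B_r,C_r,D_r$ for $p\le r-3$, to $E_6,E_7$ for $p\le3$, and to $E_8$ for $p\le5$.

\begin{rmk}
Apart from $\SL_3$ (Remark \ref{rmk:sl3}), we do not decide the cases covered by neither theorem. These include the primes $p>h$ for which Lusztig's conjecture fails \cite{Wil17}. Also, Theorem \ref{thm:counter} concerns filtrations which, like Liu's, depend only on $\mu$ modulo $p$. It does not exclude filtrations chosen separately for each weight.
\end{rmk}

The idea that a grading should explain the splitting comes from the $\mathbb G_m$-equivariant splitting bundles of Riche \cite{Ric10} and Bezrukavnikov--Mirkovi\'c \cite{BM13}. For regular weights and large $p$, the splitting can presumably also be extracted from their constructions. Our proof uses only the existence of some Koszul grading and an open orbit argument.

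The counterexample lives on a Grassmannian $\Gr(2,n)$. That tilting modules for $\SL_2$ give Frobenius summands there is due to Raedschelders, \v Spenko and Van den Bergh \cite{RSV17}. We add to this the action of the Lie algebra on such a summand.

\section{Notation and preliminaries}

We follow \cite{Jan03}. The roots of $B$ are the negative roots. We write $R$ for the root system, $W$ for the Weyl group, $W_p$ for the affine Weyl group, and $d=\dim G/B$. Each weight is written $\mu=\mu^0+p\mu^1$ with $\mu^0$ in the set $X_1(T)$ of restricted weights, and $\hL(\mu)=L(\mu^0)\otimes p\mu^1$. A weight $\mu$ is \emph{regular} if $p\nmid\langle\mu+\rho,\alpha^\vee\rangle$ for all $\alpha\in R$.

Put $\cB=G/G_1B\cong(G/B)^{(1)}$ and let $F:G/B\to\cB$ be the Frobenius morphism. A $G_1B$-module $N$ defines a $G$-equivariant vector bundle $\cN$ on $\cB$. We write $\cN(\nu)$ for the bundle of $N\otimes p\nu$. The bundle of $\hZ(\mu)$ is $\cZ(\mu)=F_*\cL(\mu)$.

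Let $\bu=\Dist(G_1)$ be the restricted enveloping algebra. Since $G_1$ acts trivially on $\cB$, the algebra $\bu$ acts $\cO_\cB$-linearly on $\cN$. The fibre of $\cN$ at $gG_1B$ is the $\bu$-module $N$ twisted by $g$. The radical of $\bu$ is $G$-stable, so the socle and radical series of $N$ over $G_1$ consist of $G_1B$-submodules.

We use the following facts from \cite[II.3, II.9]{Jan03}. One has $\hZ(\mu+p\nu)\cong\hZ(\mu)\otimes p\nu$ and
\begin{equation}\label{eq:tensor}
H^j(\cB,L(\lambda)\otimes E^{(1)})\cong L(\lambda)\otimes H^j(E)^{(1)}.
\end{equation}
Over $G_1$, the module $\hZ(\mu)$ has simple socle $\hL(\mu)$ and simple head $\hL(2(p-1)\rho-\mu)^*$.

By \eqref{eq:tensor}, the long exact sequences and a count of dimensions, condition (2) of Definition \ref{def:universal} is equivalent to:
\begin{equation}\label{eq:inj}
H^j(\cB,\cN_i(\nu))\longrightarrow H^j(\cB,\cZ(\mu)(\nu))\quad\text{is injective for all }i,j,\nu.
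\end{equation}
We call $N_\bullet$ \emph{geometrically split} if each inclusion $\cN_i\subset\cZ(\mu)$ has an $\cO_\cB$-linear retraction, not necessarily equivariant. This implies \eqref{eq:inj}. It is preserved when the filtration is refined by decomposing its quotients into direct summands. So one can always arrange that each quotient is a single $L(\lambda)\otimes E^{(1)}$, as in \cite{Liu}.

\section{A splitting theorem}

\subsection{Statement in the regular case}
Let $\mu$ be regular, and let $A$ be the block of $\bu$ acting on $\hZ(\mu)$. Under (L), the algebra $A$ has a Koszul grading (\cite[18.17]{AJS94}, \cite[Theorem 9.5.1]{Ric10}). We need only this consequence:
\[
\text{(K)}\qquad A=\bigoplus_{i\ge0}A_i,\quad A_0\text{ is semisimple, and $A$ is generated by $A_0$ and $A_1$.}
\]
No compatibility with the action of $G$ is assumed.

\begin{proposition}\label{prop:regular}
Suppose that $p>h$, that $\mu$ is regular and that \textup{(K)} holds. Then the $G_1$-socle series of $\hZ(\mu)$ is geometrically split.
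\end{proposition}

We may assume that $\mu$ is restricted. Write $Z=\hZ(\mu)$ and $\cZ=\cZ(\mu)$. Let $J$ be the radical of $A$, so that $J^i=\bigoplus_{r\ge i}A_r$. Let $\ell$ be minimal with $J^\ell Z=0$.

For $t\in k^\times$, let $\phi_t$ be the automorphism of $A$ acting by $t^i$ on $A_i$. For an $A$-module $M$, let $M^t$ be $M$ with the action $a*v=\phi_t(a)v$. The main point is that this twist fixes every fibre of $\cZ$.

\subsection{Three lemmas on the fibres of $\cZ$}

\begin{lemma}\label{lem:ext}
We have $\End_A(Z)=k$ and $\dim\Ext^1_A(Z,Z)\le d$.
\end{lemma}

\begin{proof}
We use the following results of Bezrukavnikov, Mirkovi\'c and Rumynin \cite[\S2, \S3.1, Theorem 3.2]{BMR08}. Let $\widetilde{\mathfrak g}\subset G/B\times\mathfrak g^*$ be the Grothendieck--Springer variety, and put
\[\mathfrak Z=\widetilde{\mathfrak g}^{(1)}\times_{\mathfrak t^{*(1)}}\mathfrak t^*,\]
where $\mathfrak t^*\to\mathfrak t^{*(1)}$ is the Artin--Schreier map, which is \'etale. The sheaf $\widetilde{\mathcal D}$ of universally twisted crystalline differential operators on $G/B$ is an Azumaya algebra of rank $p^{2d}$ on $\mathfrak Z$. The $p$-centre of $U(\mathfrak g)$ acts through $\mathfrak Z\to\mathfrak g^{*(1)}$. For $p>h$ and $\mu$ regular, $R\Gamma$ is an equivalence of bounded derived categories, from coherent $\widetilde{\mathcal D}$-modules supported set-theoretically over $\mu\in\mathfrak t^*$ to finitely generated $U(\mathfrak g)$-modules with generalized Harish-Chandra character $\mu$.

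Let $\delta$ be the restriction of $\cL(\mu)$ to the finite subscheme $G_1B/B$. It is a $\widetilde{\mathcal D}$-module of dimension $p^d$, hence the simple module at some point $z\in\mathfrak Z$. Moreover $R\Gamma(\delta)=Z$. It follows that $\End_A(Z)=k$ and $\Ext^1_{U(\mathfrak g)}(Z,Z)\cong T_z\mathfrak Z$.

A tangent vector $v:\Spec k[\varepsilon]\to\mathfrak Z$ corresponds to a self-extension which is free over $k[\varepsilon]$, with $\cO_{\mathfrak Z}$ acting through $v$. If this extension is a $\bu$-module, the image of $v$ in $\mathfrak g^{*(1)}$ is zero. The map $\mathfrak Z\to(G/B)^{(1)}\times\mathfrak g^{*(1)}$ is unramified, so such vectors embed in a tangent space of $(G/B)^{(1)}$, which has dimension $d$.
\end{proof}

For $x\in\cB(k)$ put $K_x=J^{\ell-1}\cap\Ann_A(\cZ_x)$. Then $J^\ell\subset K_x\subset J^{\ell-1}$, and $K_{gx}=gK_x$ for $g\in G(k)$.

\begin{lemma}\label{lem:ann}
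If $K_x=K_y$, then $x=y$.
\end{lemma}

\begin{proof}
Let $K=J^{\ell-1}\cap\Ann_A(Z)$. We must show that its stabilizer in $G(k)$ is $B(k)$.

Since $\mu$ is regular and restricted, $\mu'=(p-2)\rho-\mu$ is restricted. So the head of $Z$ is $Z/JZ=L(\mu')^*\otimes(-p\rho)$. The socle is $L(\mu)$, and it equals $J^{\ell-1}Z$. The action gives a nonzero $B$-equivariant map of $A$-bimodules
\[J^{\ell-1}\longrightarrow\Hom_k(Z/JZ,\,J^{\ell-1}Z)\]
with kernel $K$. The target is a simple bimodule, so the map is onto and
\[\ch(J^{\ell-1}/K)=e^{p\rho}\,\ch L(\mu)\,\ch L(\mu').\]
No simple reflection fixes this character. A subgroup strictly containing $B(k)$ contains a representative of a simple reflection, and therefore cannot stabilize $K$.
\end{proof}

\begin{lemma}\label{lem:twist}
For all $x\in\cB(k)$ and $t\in k^\times$, we have $(\cZ_x)^t\cong\cZ_x$.
\end{lemma}

\begin{proof}
Put $m=p^d$, and let $\mathcal R$ be the affine scheme of algebra homomorphisms $A\to M_m(k)$. The group $G\times\GL_m$ acts on $\mathcal R$. After choosing a basis, view $Z$ as a point of $\mathcal R$, and let $\Omega$ be its orbit. The points of $\Omega$ are the modules isomorphic to some $\cZ_y$.

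Suppose that $(g,\gamma)$ fixes $Z$. Then $g\in B$ by Lemma \ref{lem:ann}, and $g$ determines $\gamma$ up to a scalar by Lemma \ref{lem:ext}. Hence $\dim\Omega\ge d+m^2-1$.

The tangent space $T_Z\mathcal R$ is the space of derivations $A\to\End_k(Z)$. The inner derivations form a subspace of dimension $m^2-1$, with quotient $\Ext^1_A(Z,Z)$. Hence $\dim T_Z\mathcal R\le d+m^2-1$. So $\mathcal R$ is smooth along $\Omega$, and $\Omega$ is open in $\mathcal R$.

Consequently, for $t$ in an open neighbourhood of $1$, the module $(\cZ_x)^t$ is isomorphic to some $\cZ_y$. Then $K_y=\phi_t^{-1}(K_x)$. But $\phi_t$ acts on $J^{\ell-1}/J^\ell$ by a scalar, so $\phi_t^{-1}(K_x)=K_x$. By Lemma \ref{lem:ann}, $y=x$. The $t$ with $(\cZ_x)^t\cong\cZ_x$ thus form a subgroup of $k^\times$ containing a nonempty open set, so they are all of $k^\times$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:regular}}
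Fix $t\in k^\times$ such that $1,t,\dots,t^{\ell-1}$ are distinct. Consider the subsheaf of $\mathcal End_{\cO}(\cZ)$ defined by the linear equations
\begin{equation}\label{eq:D}
D\circ a=\phi_t(a)\circ D\qquad(a\in A).
\end{equation}
By Lemmas \ref{lem:ext} and \ref{lem:twist}, the solutions in each fibre form a line, spanned by an invertible map. So this subsheaf is the kernel of a map of vector bundles of constant rank on the variety $\cB$, and it is a line subbundle.

A solution $D$ preserves the radical series. Since $\phi_t$ is the identity modulo $J$, the map $D$ acts $A$-linearly on the simple head of a fibre, hence by a scalar. This scalar is nonzero if $D\ne0$, so it trivializes the line bundle of solutions. We obtain a global endomorphism $D$ of $\cZ$ which satisfies \eqref{eq:D} and is the identity on $\cZ/J\cZ$.

For $a\in A_i$ and a local section $v$, we have
\[D(av)=t^iaD(v)\equiv t^iav\pmod{J^{i+1}\cZ}.\]
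Thus $D$ acts on $J^i\cZ/J^{i+1}\cZ$ by $t^i$. These eigenvalues are distinct. Putting $\cZ^i=\ker(D-t^i)$, we get
\[\cZ=\bigoplus_{i=0}^{\ell-1}\cZ^i,\qquad J^i\cZ=\bigoplus_{r\ge i}\cZ^r,\qquad A_r\cZ^i\subset\cZ^{i+r}.\]
So the radical series is geometrically split.

It remains to see that it is the socle series, as is known from \cite{AK89}. Take $v\in Z\setminus J^{\ell-r}Z$, with lowest nonzero component $v_i\in Z^i$, so that $i<\ell-r$. The graded submodule $Av_i$ contains the simple socle $Z^{\ell-1}$. Hence $av=av_i\ne0$ for some $a\in A_{\ell-1-i}\subset J^r$. The annihilator of $J^r$ in $Z$ is therefore $J^{\ell-r}Z$. \qed

\subsection{Proof of Theorem \ref{thm:split}}
The regular case is Proposition \ref{prop:regular}. For general $\mu$, choose a regular weight $\lambda$ such that $\mu$ lies in the upper closure of the alcove of $\lambda$. Let $M$ be the simple $G$-module with extreme weight $\mu-\lambda$, and let $e_\mu\in\bu$ be the block idempotent of $\mu$. Since $e_\mu$ is $G$-invariant,
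\[\Theta(N)=e_\mu(M\otimes N)\]
is an exact functor on $G_1B$-modules.

As $p>h$, we have $pX(T)\cap\mathbb ZR=p\mathbb ZR$. So on the $G_1T$-block of $\lambda$, the functor $\Theta$ is the usual translation functor. It sends simple modules to simple modules or to zero \cite[II.9.22]{Jan03}. Furthermore, $M\otimes\hZ(\lambda)$ has a $G_1B$-filtration with quotients $\hZ(\lambda+\eta)$, for $\eta$ running over the weights of $M$. Exactly one of the $\lambda+\eta$ lies in $W_p\cdot\mu$, namely $\mu$ \cite[II.7.7]{Jan03}. Hence $\Theta\hZ(\lambda)\cong\hZ(\mu)$.

Let $N_\bullet$ be the socle series of $\hZ(\lambda)$. Then $\Theta N_\bullet$ is a filtration of $\hZ(\mu)$ with $G_1$-semisimple quotients. If $r:\cZ(\lambda)\to\cN_i$ is a retraction, then $e_\mu\circ(1\otimes r)$ is a retraction of $e_\mu(M\otimes\cZ(\lambda))$ onto $e_\mu(M\otimes\cN_i)$. So $\Theta N_\bullet$ is geometrically split, and hence universal.

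Finally, for $p\gg0$, Abe and Kaneda prove that translation to the upper closure carries the socle series of $\hZ(\lambda)$ to that of $\hZ(\mu)$ \cite[2.1, 2.2]{AbK15}. \qed

\subsection{Consequences}
Write $\chi(\nu)=\sum_j(-1)^j\ch H^j(\nu)$, which is given by Weyl's formula.

\begin{cor}\label{cor:layers}
Assume \textup{(L)} and let $N_\bullet$ be the filtration of Theorem \ref{thm:split}. Suppose that $H^j(\mu)=0$ for all $j\ne j_0$. Then $H^j(E_{i,\lambda})=0$ for $j\ne j_0$, and the filtration of $H^{j_0}(\mu)$ satisfies
\[\ch\widetilde N_i/\widetilde N_{i-1}=(-1)^{j_0}\sum_{\eta\in X(T)}[N_i/N_{i-1}:\hL(\eta)]\,\ch L(\eta^0)\,\chi(\eta^1)^{(1)}.\]
If $\mu$ is dominant and $N_\bullet$ is the socle series, this is the character of the $i$-th $G_1$-socle layer of $H^0(\mu)$.
\end{cor}

\begin{proof}
The vanishing follows from universality, and the formula from additivity of the Euler characteristic. For the last assertion, $H^0(\cB,\cN_i)$ is the space of sections of $\cZ(\mu)$ killed by the $i$-th power of the radical of $\bu$.
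\end{proof}

\begin{cor}\label{cor:parabolic}
Let $p\gg0$, let $P\supset B$ be parabolic and let $\mu\in X(P)$. Then $F_*\cL_{G/P}(\mu)$ is isomorphic, as a vector bundle, to the direct sum of the bundles attached to the $G_1$-socle layers of $\ind_P^{G_1P}(\mu)$.
\end{cor}

\begin{proof}
Let $\pi:\cB\to G/G_1P$ be the projection, so that $\pi_*\cZ(\mu)=F_*\cL_{G/P}(\mu)$. The functor $\pi_*$ preserves retractions. Being left exact, it also commutes with taking the annihilator of a power of the radical of $\bu$.
\end{proof}

\begin{rmk}\label{rmk:sl3}
For $\SL_3$, every D-filtration is geometrically split, for every $p$. Indeed, extend the action to $\GL_3$ and write $1$ as a sum of primitive orthogonal idempotents $\epsilon$ of its restricted enveloping algebra. Then $\cN_i=\bigoplus_\epsilon\epsilon\cN_i$. Two composition factors $\hL(\eta)$ and $\hL(\eta')$ of $\hZ(\mu)$ are isomorphic over this algebra exactly when $\eta-\eta'\in p\mathbb ZR$. The lists in \cite[\S4.1]{Liu} then show that each $\epsilon\cZ(\mu)$ has at most two nonzero layers. When there are two, they are a line subbundle of weight $\nu$ and a quotient line bundle of weight $\nu-\rho$. The extension splits because $H^1(\rho)=0$.
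\end{rmk}

\section{A counterexample in every characteristic}

The plan is to find a direct summand of a direct image of $\cZ(\mu)$ which no universal filtration can cut, and on which the relevant part of $\bu$ does not act semisimply.

\subsection{Reduction to $\SL_{p+3}$}

\begin{lemma}\label{lem:relative}
Let $N_\bullet$ be a universal filtration of $\hZ(\mu)$, let $P\supset B$ be parabolic, and let $\pi:\cB\to G/G_1P$ be the projection. Then $R^j\pi_*\cN_i(\nu)\to R^j\pi_*\cZ(\mu)(\nu)$ is injective for all $i,j,\nu$.
\end{lemma}

\begin{proof}
Twist by a high power of an ample line bundle on $G/G_1P$. By Serre vanishing and the Leray spectral sequence, the map on global sections is then one of the maps \eqref{eq:inj}. So all high twists of the kernel have no sections, and the kernel is zero.
\end{proof}

\begin{lemma}\label{lem:levi}
If $\hZ(\mu)$ has a universal filtration, then so does the corresponding module for the derived group of any standard Levi subgroup $L$.
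\end{lemma}

\begin{proof}
Put $B_L=B\cap L$. For a $G_1B$-module $N$, let $N^\flat$ be the sum of the weight spaces with weights in $\mu+\mathbb ZR_L$. It is a functorial direct summand of $N$ over $L_1B_L$, and $\hZ(\mu)^\flat=\ind_{B_L}^{L_1B_L}(\mu)$. For $\eta\le\mu$, the module $\hL(\eta)^\flat$ is zero or simple over $L_1$ \cite[II.2.11]{Jan03}. Hence $N_\bullet^\flat$ has $L_1$-semisimple quotients.

Let $P\supset B$ have Levi factor $L$. The sheaves in Lemma \ref{lem:relative} are homogeneous vector bundles, and the fibre of $R^j\pi_*\cN_i(\nu)$ at the base point is $H^j(L/L_1B_L,N_i\otimes p\nu)$. The maps on fibres are injective, and so are their direct summands coming from $N_i^\flat$. This is \eqref{eq:inj} for $L$. Every weight of the derived group extends to $T$, so the lemma follows.
\end{proof}

It therefore suffices to treat $\SL(V)$ with $\dim V=n=p+3$ and $\mu=\omega_1+(p-2)\omega_2$.

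The bundle $\cZ(\mu)$ is $\GL(V)$-equivariant, with scalars acting by a character. So its $\SL(V)$-equivariant subbundles are $\GL(V)$-equivariant. Also, a $\GL(V)_1$-module which is semisimple over $\SL(V)_1$ is semisimple, because the quotient of these two group schemes is diagonalizable. From now on we work with $G=\GL(V)$, and $\bu$ is the restricted enveloping algebra of $\mathfrak{gl}(V)$.

\subsection{Bundles on the Grassmannian}
Let $U$ be a vector space of dimension $2$. Put $H=\GL(U)$ and
\[S=S(V\otimes U)=k[z_{a,s}\mid 1\le a\le n,\ s=1,2].\]
Let $Y\subset\Spec S=\Hom(V,U^*)$ be the open set of surjective maps. It is an $H$-torsor over the Grassmannian $\Gr=G/P$ of rank two quotients of $V$, which has dimension $2n-4$.

An $H$-module $M$ gives a bundle $\cV(M)=(\cO_Y\otimes M)^H$ on $\Gr$. In particular, $\cV(U^*)$ is the tautological quotient and $\cV(\det^{-1})=\cO(1)$. The next lemma generalizes a phenomenon observed on $\Gr(2,4)$ in characteristic $2$ in \cite{BLV15}.

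\begin{lemma}\label{lem:acm}
Let $M$ be a finite-dimensional $H$-module.
\begin{enumerate}
\item $M$ has a good filtration if and only if $H^1(\Gr,\cV(M)(t))=0$ for all $t\in\mathbb Z$.
\item $M$ has a Weyl filtration if and only if $H^{2n-5}(\Gr,\cV(M)(t))=0$ for all $t\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $Y$ has codimension $n-1\ge3$, so $H^0(Y,\cO)=S$ and $H^1(Y,\cO)=0$. The Hochschild--Serre spectral sequence of the torsor gives
\[H^1(\Gr,\cV(M)(t))=H^1(H,S\otimes M\otimes{\det}^{-t}).\]
The $H$-module $S=S(U)^{\otimes n}$ has a good filtration, so these groups vanish if $M$ has one \cite[II.4.13, II.4.21]{Jan03}. Conversely, every induced module for $H$ has the form $S^rU\otimes\det^{-t}$, and is a direct summand of $S\otimes\det^{-t}$. So their vanishing implies that $M$ has a good filtration \cite[II.4.16]{Jan03}. This proves (1), and (2) follows by Serre duality.
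\end{proof}

We use primes for the Frobenius twists. Thus $\Gr'=G/G_1P$, $H'=H/H_1$, and $\cV'$ is the functor defined by the $H'$-torsor $Y'\subset\Spec S^p$ over $\Gr'$. Lemma \ref{lem:acm} applies equally to $\cV'$.

\subsection{A direct summand with a nilpotent endomorphism}
Let $\pi:\cB\to\Gr'$ be the projection, and put $M=U^*\otimes\det^{2-p}$. The direct image of $\cL(\mu)$ on $\Gr$ is $\cV(M)$, and the higher direct images vanish. Hence
\begin{equation}\label{eq:G}
\cG:=\pi_*\cZ(\mu)=F_*\cV(M),\qquad R^j\pi_*\cZ(\mu)=0\quad(j>0).
\end{equation}
The action of $\bu$ on $\cG$ comes from its $S^p$-linear action on $S$ by the operators $E_{ab}=\sum_sz_{a,s}\partial_{b,s}$.

Let $e\in\Dist(T_1)\subset\bu$ be the idempotent projecting onto the weights congruent to $(p-1,\dots,p-1)$ modulo $p$. Let
\[\Sigma=(S^{p-1}U)^{\otimes n}\subset S\]
be the weight space of weight exactly $(p-1,\dots,p-1)$. If the degree of a monomial in two variables is congruent to $p-1$ modulo $p$, then the residues of its two exponents add up to exactly $p-1$. Therefore
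\begin{equation}\label{eq:eS}
eS=\Sigma\otimes S^p,\qquad e\cG=\cV'\big((\Sigma\otimes M)^{H_1}\big).
\end{equation}

\begin{lemma}\label{lem:howe}
The algebra $e\bu e$ preserves $\Sigma$, and the resulting map $e\bu e\to\End_H(\Sigma)$ is surjective.
\end{lemma}

\begin{proof}
The algebra $e\bu e$ is spanned by $T$-weight vectors whose weights lie in $p\mathbb Z^n$ and have coordinate sum zero. A nonzero such weight has a coordinate $\le-p$, so the corresponding vector kills $\Sigma$. Vectors of weight zero preserve $\Sigma$. All of them commute with $H$.

Put $m=n(p-1)$. As $(p-1)!\ne0$ in $k$, polarization $\Sigma\to U^{\otimes m}$ and multiplication $U^{\otimes m}\to\Sigma$ make $\Sigma$ a direct summand of $U^{\otimes m}$. By Schur--Weyl duality in arbitrary characteristic \cite{DP76}, $\End_H(U^{\otimes m})$ is spanned by permutations of the factors. So $\End_H(\Sigma)$ is spanned by restrictions of operators of the form
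\[\Pi(a_1,\dots,a_r;b_1,\dots,b_r)=\sum_{s_1,\dots,s_r}z_{a_1,s_1}\cdots z_{a_r,s_r}\,\partial_{b_1,s_1}\cdots\partial_{b_r,s_r},\]
with $r=m$ and each index occurring $p-1$ times in each list. For arbitrary lists, the Leibniz rule gives
\[E_{cc'}\,\Pi(a;b)=\Pi(c,a;c',b)+\sum_{i:\,a_i=c'}\Pi(a_1,\dots,a_{i-1},c,a_{i+1},\dots,a_r;b).\]
By induction on $r$, every $\Pi(a;b)$ is the action of some $\xi\in\bu$. If it preserves $\Sigma$, then $e\xi e$ has the same restriction to $\Sigma$.
\end{proof}

Write $T(r)$ for the indecomposable tilting module of $\GL_2$ with highest weight $(r,0)$. The module $T(p)$ has the two Weyl factors $(p,0)$ and $(p-1,1)$. So its endomorphism algebra is local of dimension $2$, that is, $k[\theta]/(\theta^2)$.

\begin{lemma}\label{lem:summand}
There is an idempotent $\epsilon\in e\bu e$ with the following properties.
\begin{enumerate}
\item $\epsilon\cG=\cV'(T(p))$.
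\item The image of $\epsilon\bu\epsilon$ in $\End(\epsilon\cG)$ is $k[\theta]/(\theta^2)$.
\item If $\mathcal F\subset\cG$ is a $G$-equivariant subsheaf, then $\epsilon\mathcal F=\cV'(Q)$ for an $H'$-submodule $Q\subset T(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $H$-module $\Sigma$ is tilting, with highest weight $(m,0)$, where
\[m=(p+3)(p-1)=(2p-3)+p\cdot p.\]
So $T(m)$ is a direct summand of $\Sigma$. We have $p-1\le2p-3\le2p-2$. By Donkin's description of the tilting modules of $\SL_2$ (\cite[\S2]{Don93}, \cite[II.E.9]{Jan03}),
\[T(m)\cong T(2p-3)\otimes T(p)^{(1)},\]
and the $H_1$-socle of $T(2p-3)$ is the simple module of highest weight $(p-1,p-2)$. This simple module is $U\otimes\det^{p-2}=M^*$. Hence
\[(T(m)\otimes M)^{H_1}\cong T(p)^{(1)}.\]

By Lemma \ref{lem:howe}, a projector of $\Sigma$ onto $T(m)$ lies in the image of the finite-dimensional algebra $e\bu e$. Lift it to an idempotent $\epsilon$. Then (1) follows from \eqref{eq:eS}. The algebra $\epsilon\bu\epsilon$ maps onto $\End_H(T(m))$. The latter maps onto $\End_{H'}(T(p))$, since $1\otimes\theta$ is sent to $\theta$. This gives (2).

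For (3), let $a\ne b$ and consider the divided power $E_{ab}^{(pr)}\in\Dist(G)$. It preserves $eS$. An element $f\in\Sigma$ has degree $p-1$ in $(z_{b,1},z_{b,2})$, so $E_{ab}^{(i)}f=0$ for $i\ge p$. Also $E_{ab}^{(i)}$ kills $S^p$ unless $p\mid i$. Hence
\[E_{ab}^{(pr)}(fg^p)=f\cdot(E_{ab}^{(r)}g)^p\qquad(f\in\Sigma,\ g\in S).\]
So on $\Sigma\otimes S^p$ these operators act through the usual action of $\SL(V)^{(1)}$ on the second factor. In particular they commute with $\epsilon$, which acts on the first factor.

For each $t$, the space $H^0(\mathcal F(t))$ is a $G$-submodule of $H^0(\cG(t))=(S\otimes M\otimes\det^{-pt})^H$. It follows that $H^0(\epsilon\mathcal F(t))$ is stable under the usual action of $\SL(V)^{(1)}$ on $H^0(\cV'(T(p))(t))$. For large $t$ these sections generate $\epsilon\mathcal F(t)$. So $\epsilon\mathcal F$ is an $\SL(V)^{(1)}$-equivariant subsheaf of $\cV'(T(p))$. The stabilizer of a point of $\Gr'$ acts on the fibre through a surjection onto $H'$, and (3) follows.
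\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Suppose that $N_\bullet$ is a universal filtration of $\hZ(\mu)$, and put $\cG_i=\pi_*\cN_i\subset\cG$. By \eqref{eq:G} and Lemma \ref{lem:relative}, $R^j\pi_*\cN_i=0$ for $j>0$. So \eqref{eq:inj}, with $\nu=t\omega_2$, says that $H^j(\cG_i(t))\to H^j(\cG(t))$ is injective for all $j$ and $t$.

Apply $\epsilon$. By Lemma \ref{lem:summand}, $\epsilon\cG_i=\cV'(Q_i)$ for submodules $Q_i\subset T(p)$, and we get exact sequences
\[0\to H^j\big(\cV'(Q_i)(t)\big)\to H^j\big(\cV'(T(p))(t)\big)\to H^j\big(\cV'(T(p)/Q_i)(t)\big)\to0.\]
Since $T(p)$ is tilting, Lemma \ref{lem:acm} shows that the middle term vanishes for $j=1$ and $j=2n-5$. By the same lemma, $Q_i$ has a good filtration and $T(p)/Q_i$ has a Weyl filtration. Hence $\Ext^1_{H'}(T(p)/Q_i,Q_i)=0$. As $T(p)$ is indecomposable, each $Q_i$ is $0$ or $T(p)$.

There is therefore an index $i$ with $\epsilon\cG=\epsilon(\cG_i/\cG_{i-1})$. The sheaf $\cG_i/\cG_{i-1}$ embeds in $\pi_*(\cN_i/\cN_{i-1})$, so it is killed by the radical of $\bu$. Thus $\epsilon\bu\epsilon$ acts on $\epsilon\cG$ through a semisimple algebra. This contradicts Lemma \ref{lem:summand}(2), and proves the first assertion. The second follows from Lemma \ref{lem:levi}. \qed

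\begin{thebibliography}{KMRR26}

\bibitem[AbK15]{AbK15} N. Abe and M. Kaneda, Loewy structure of $G_1T$-Verma modules of singular highest weights, arXiv:1501.07029.

\bibitem[And19]{And19} H. H. Andersen, $p$-filtrations of dual Weyl modules, Adv. Math. (2019), arXiv:1810.04052.

\bibitem[AJS94]{AJS94} H. H. Andersen, J. C. Jantzen and W. Soergel, Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$, Ast\'erisque {\bf 220} (1994).

\bibitem[AK89]{AK89} H. H. Andersen and M. Kaneda, Loewy series of modules for the first Frobenius kernel in a reductive algebraic group, Proc. London Math. Soc. {\bf 59} (1989), 74--98.

\bibitem[BNPS20]{BNPS20} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, Counterexamples to the tilting and $(p,r)$-filtration conjectures, J. reine angew. Math. {\bf 767} (2020), arXiv:1901.06687.

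\bibitem[BM13]{BM13} R. Bezrukavnikov and I. Mirkovi\'c, Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution, Ann. of Math. {\bf 178} (2013), 835--919.

\bibitem[BMR08]{BMR08} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, Ann. of Math. {\bf 167} (2008), 945--991.

\bibitem[BLV15]{BLV15} R.-O. Buchweitz, G. J. Leuschke and M. Van den Bergh, On the derived category of Grassmannians in arbitrary characteristic, Compos. Math. {\bf 151} (2015), arXiv:1006.1633.

\bibitem[DP76]{DP76} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, Adv. Math. {\bf 21} (1976), 330--354.

\bibitem[Don93]{Don93} S. Donkin, On tilting modules for algebraic groups, Math. Z. {\bf 212} (1993), 39--60.

\bibitem[Don02]{Don02} S. Donkin, A note on the characters of the cohomology of induced vector bundles on $G/B$ in characteristic $p$, J. Algebra {\bf 258} (2002), 255--274.

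\bibitem[Don07]{Don06} S. Donkin, The cohomology of line bundles on the three-dimensional flag variety, J. Algebra {\bf 307} (2007), 570--613.

\bibitem[Fie12]{Fie12} P. Fiebig, An upper bound on the exceptional characteristics for Lusztig's character formula, J. reine angew. Math. {\bf 673} (2012), 1--31.

\bibitem[HKR06]{HKR06} Y. Hashimoto, M. Kaneda and D. Rumynin, On localization of $\bar D$-modules, Contemp. Math. {\bf 413} (2006), 43--62.

\bibitem[Jan80]{Jan80} J. C. Jantzen, Darstellungen halbeinfacher Gruppen und ihrer Frobenius-Kerne, J. reine angew. Math. {\bf 317} (1980), 157--199.

\bibitem[Jan03]{Jan03} J. C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.

\bibitem[Kan17]{Kan17} M. Kaneda, On the Frobenius direct image of the structure sheaf of a homogeneous projective variety, arXiv:1704.01780.

\bibitem[KMRR26]{KMRR26} A. Kyomuhangi, E. Marangone, C. Raicu and E. Reed, Cohomology characters on the incidence correspondence, arXiv:2609.01371.

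\bibitem[Liu19]{Liu} L. Liu, Cohomologie des fibr\'es en droites sur $\SL_3/B$ en caract\'eristique positive : deux filtrations et cons\'equences, arXiv preprint (2019).

\bibitem[PS15]{PS15} B. Parshall and L. Scott, On $p$-filtrations of Weyl modules, J. London Math. Soc. {\bf 91} (2015), 127--158.

\bibitem[R\v SV17]{RSV17} T. Raedschelders, \v S. \v Spenko and M. Van den Bergh, The Frobenius morphism in invariant theory, arXiv:1705.01832.

\bibitem[Ric10]{Ric10} S. Riche, Koszul duality and modular representations of semisimple Lie algebras, Duke Math. J. {\bf 154} (2010), 31--134.

\bibitem[Wil17]{Wil17} G. Williamson, Schubert calculus and torsion explosion, J. Amer. Math. Soc. {\bf 30} (2017), 1023--1046.

\end{thebibliography}
\end{document}
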